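\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\bps}{\overline{\partial}{}^{\ast}_f}
\newcommand{\bari}{{\overline i}}
\newcommand{\barj}{{\overline j}}
\newcommand{\bark}{{\overline k}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diver}{\operatorname{div}}

\title[Kuranishi family of a Fano manifold]
{A divergence inequality and the Kuranishi family of a Fano manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Futaki, Sun and Zhang proved that a K\"ahler form in the anticanonical class of a
Fano manifold is K\"ahler on every member of the weighted Kuranishi family, and
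they determined its Ricci potential there. We give a short proof of both
statements. One $L^2$ inequality replaces the induction on Taylor coefficients,
and the Ricci potential is read off from the exterior derivative of one form.
The argument also applies to every solution of the gauge-fixed integrability
equation whose pointwise norm is less than one.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Kodaira, Spencer and Kuranishi \cite{Kuranishi}, \cite{MK}
represents small deformations of a compact complex manifold by vector valued
$(0,1)$-forms, normalized by a gauge condition. The gauge depends on a metric, so
one may ask whether the K\"ahler form of that metric is still K\"ahler for the
deformed complex structures. For K\"ahler-Einstein metrics this question was
studied by Sun \cite{Sun}, Sun and Yau \cite{SunYau}, and Cao, Sun, Yau and Zhang
\cite{CSYZ}. The aim of this note is to simplify the proof of the answer given by
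Futaki, Sun and Zhang \cite{FSZ} for arbitrary Fano manifolds.

Throughout, $M$ is an $m$-dimensional Fano manifold and
$\omega=\ii\,g_{i\barj}\,dz^i\wedge dz^\barj$ is a K\"ahler form representing
$2\pi c_1(M)$. We fix a Ricci potential, that is, a real function $f$ with
\begin{equation}\label{pot}
\Ric-\omega=\ii\,\pa\bp f .
\end{equation}
The $L^2$ product $(\cdot,\cdot)$, its norm $\|\cdot\|$, the adjoint $\bps$ and
the Laplacian $\Delta_f=\bp\,\bps+\bps\bp$ are formed with the metric $g$ and the
measure $e^f\omega^m$. The divergence for this measure is denoted by $\diver_f$.
We write $\varphi\in A^{0,1}(T'M)$ as $\varphi^i\otimes\pa_i$, where
$\varphi^i=\varphi^i{}_\barj\,dz^\barj$ and $\pa_i=\pa/\pa z^i$. Its pointwise
norm is given by $|\varphi|^2=\sum_{i,j}|\varphi^i{}_\barj|^2$ at a point where
$g_{i\barj}=\delta_{ij}$. For a $(0,1)$-form $\alpha$ we put
$\varphi\wedge\alpha=(\varphi^i\wedge\alpha)\otimes\pa_i$. Our tool is the
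following inequality.

\begin{theorem}\label{ThmIneq}
Suppose that $\varphi\in A^{0,1}(T'M)$ satisfies
\begin{equation}\label{Kura}
\bp\varphi=\tfrac12[\varphi,\varphi],\qquad \bps\varphi=0,
\end{equation}
and put $\alpha=\diver_f\varphi$. Then
\begin{equation}\label{ineq}
\|\alpha\|\le\|\varphi\wedge\alpha\| .
\end{equation}
In particular, $\alpha=0$ if $|\varphi|<1$ everywhere.
\end{theorem}

The Kuranishi family $\{M_t\}$ of \cite{FSZ} is given by a power series
$\varphi(t)=\sum_{|I|\ge1}t^I\varphi_I$ of smooth solutions of \eqref{Kura} whose
linear coefficients are $\Delta_f$-harmonic. The $(1,0)$-forms of $M_t=(M,J_t)$
are spanned by $dz^i+\varphi^i(t)$, $i=1,\dots,m$. We let $t$ range over any ball
$B$ about $0$ on which the series converges in $C^1$ and $J_t$ is defined, that
is, $\det(I-\varphi(t)\overline{\varphi(t)})$ has no zeros.

\begin{theorem}[Theorem 1.4 in \cite{FSZ}]\label{ThmK}
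For every $t\in B$, the pair $(M_t,\omega)$ is a K\"ahler manifold.
\end{theorem}

\begin{theorem}[Theorem 1.5 in \cite{FSZ}]\label{ThmR}
For every $t\in B$, the Ricci form of $(M_t,\omega)$ is
\[
\Ric(M_t,\omega)=\omega+\ii\,\pa_t\bp_t
\bigl(f+\log\det(I-\varphi(t)\overline{\varphi(t)})\bigr).
\]
\end{theorem}

\begin{remark}
For K\"ahler-Einstein $\omega$ these are Theorem 2.2 and Corollary 2.1 of
\cite{CSYZ}. The weighted form of Theorem \ref{ThmK} is indicated in Remark 5
there, is attributed in \cite{CSZ} to the thesis \cite{Zhang}, and also appears
in section 2 of Tian, Zhang and Zhu \cite{TZZ}. See \cite{Futaki26} for a recent
survey.

The proofs in \cite{CSYZ}, \cite{TZZ} and \cite{FSZ} go by induction on $|I|$. At
each step one bracket identity shows that $\varphi_I\lrcorner\,\omega$ is
$\bp$-closed, and a second one shows that it satisfies an eigenvalue equation
with no nonzero solution. Theorem \ref{ThmIneq}, which I have not found in the
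literature, treats the nonlinear equation at once. It needs no induction, no
closedness of $\varphi\lrcorner\,\omega$, and no assumption on linear terms.
Theorem \ref{ThmR} is obtained in \cite{CSYZ} and \cite{FSZ} by differentiating
twice the Jacobian determinant between the holomorphic coordinates of $M_0$ and
$M_t$. That computation is not needed here either.
\end{remark}

In section 2 we derive the Bochner-Kodaira formula from two first order
identities, without using the curvature tensor. In section 3 we combine it with
the Hodge decomposition to prove Theorems \ref{ThmIneq} and \ref{ThmK}. Section 4
contains the proof of Theorem \ref{ThmR}. No result of the papers compared above
is used in the proofs.

\section{Weighted divergence and the Bochner-Kodaira formula}

In a holomorphic chart put $u=f+\log\det(g_{i\barj})$, and denote partial
derivatives of $u$ by subscripts. Then $e^f\omega^m$ is a constant multiple of
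$e^u$ times the Lebesgue measure, and \eqref{pot} becomes
\begin{equation}\label{u}
\omega=-\ii\,\pa\bp u,\qquad\text{i.e.}\qquad u_{i\barj}=-g_{i\barj}.
\end{equation}
We let $\pa_i$ act on $(0,q)$-forms coefficientwise. On such forms it agrees with
the covariant derivative $\nabla_i$, since $g$ is K\"ahler. Write $\iota_\barj$
for the interior product with $\pa/\pa z^\barj$. For $\eta\in A^{0,q}(M)$ and
$\Theta=\Theta^i\otimes\pa_i\in A^{0,q}(T'M)$ we set
\begin{align*}
\eta^\sharp&=g^{i\barj}\,\iota_\barj\eta\otimes\pa_i, &
\Theta^\flat&=g_{i\barj}\,dz^\barj\wedge\Theta^i,\\
\nabla''\eta&=g^{i\barj}\,\nabla_\barj\eta\otimes\pa_i, &
\diver_f\Theta&=(\pa_i+u_i)\Theta^i .
\end{align*}
Thus $\varphi^\flat$ is a nonzero constant multiple of
$\varphi\lrcorner\,\omega$, and
\[
(\eta^\sharp)^\flat=q\,\eta,\qquad
(\nabla''\eta)^\flat=dz^\barj\wedge\nabla_\barj\eta=\bp\eta .
\]

The pointwise inner product $\langle\cdot,\cdot\rangle$ is normalized so that the
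forms $dz^{\barj_1}\wedge\dots\wedge dz^{\barj_q}$, $j_1<\dots<j_q$, are
orthonormal where $g_{i\barj}=\delta_{ij}$. Then $\flat$ is the adjoint of
$\sharp$. Also $-\diver_f$ is globally defined and is the formal adjoint of
$\nabla''$, because the global vector field $\langle\Theta^i,\eta\rangle\,\pa_i$
has weighted divergence
\[
(\pa_i+u_i)\langle\Theta^i,\eta\rangle
=\langle\diver_f\Theta,\eta\rangle+\langle\Theta,\nabla''\eta\rangle .
\]
Taking the adjoint of $\bp=\flat\circ\nabla''$, we find
$\bps\eta=-\diver_f(\eta^\sharp)$.

The two identities we need are
\begin{align}
\diver_f\bp\Theta&=\bp\diver_f\Theta+\Theta^\flat,\label{A}\\
\nabla''\eta&=\bp(\eta^\sharp)+(\bp\eta)^\sharp.\label{B}
\end{align}
For \eqref{A}, apply $\bp$ to $(\pa_i+u_i)\Theta^i$ and use
$\bp u_i=-g_{i\barj}\,dz^\barj$. For \eqref{B}, write
$\bp=dz^\bark\wedge\nabla_\bark$ and use $\nabla g=0$ together with
$dz^\bark\wedge\iota_\barj\xi+\iota_\barj(dz^\bark\wedge\xi)=\delta^k_j\,\xi$.
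The adjoint of \eqref{B} is
\begin{equation}\label{Bstar}
-\diver_f\Theta=(\bps\Theta)^\flat+\bps(\Theta^\flat).
\end{equation}
Applying $\diver_f$ to \eqref{B}, and using \eqref{A} with $\Theta=\eta^\sharp$,
we get
\[
\diver_f\nabla''\eta=-\bp\,\bps\eta+q\,\eta-\bps\bp\eta .
\]
The $L^2$ product with $\eta$ is the classical Bochner-Kodaira formula
\cite{Kodaira} for our weight:
\begin{equation}\label{BK}
\|\bp\eta\|^2+\|\bps\eta\|^2=\|\nabla''\eta\|^2+q\,\|\eta\|^2 .
\end{equation}

\begin{remark}
The eigenvalue estimates in Theorems 1.1 and 1.2 of \cite{FSZ} follow from
\eqref{BK} just as they do there. If $\Delta_f\eta=\lambda\eta$ and $\eta\ne0$,
then $(\lambda-q)\|\eta\|^2=\|\nabla''\eta\|^2$. So $\lambda\ge q$, and equality
forces $\nabla''\eta=0$, $\bp\eta=0$ and $q\eta=\bp\,\bps\eta$. If $\bp\eta\ne0$,
the same argument for $\bp\eta$ gives $\lambda\ge q+1$, with
$\nabla''\bp\eta=0$ in the case of equality.
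\end{remark}

\section{The divergence inequality and K\"ahler forms}

In a chart, the equation $\bp\varphi=\frac12[\varphi,\varphi]$ reads
\begin{equation}\label{MC}
\bp\varphi^i=\varphi^k\wedge\pa_k\varphi^i .
\end{equation}
We take its divergence and keep the nonlinear term in divergence form, so that it
can be integrated by parts.

\begin{lemma}\label{Lem}
If $\varphi$ satisfies \eqref{MC} and $\alpha=\diver_f\varphi$, then
\begin{equation}\label{key}
\bp\alpha+\varphi^\flat=\diver_f(\varphi\wedge\alpha).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{A} and \eqref{MC} the left hand side equals
\[
(\pa_i+u_i)(\varphi^k\wedge\pa_k\varphi^i)
=\pa_i\varphi^k\wedge\pa_k\varphi^i
+\varphi^k\wedge\pa_k\alpha-u_{ik}\,\varphi^k\wedge\varphi^i .
\]
The first and the last sums change sign when $i$ and $k$ are exchanged, so only
$\varphi^k\wedge\pa_k\alpha$ survives. The right hand side of \eqref{key} is
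$\alpha\wedge\alpha+\varphi^k\wedge\pa_k\alpha$, and $\alpha\wedge\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmIneq}]
Since $\bps\varphi=0$, \eqref{Bstar} gives $\alpha=-\bps(\varphi^\flat)$. By the
Hodge decomposition for $\Delta_f$ we can write $-\varphi^\flat=\chi+\bps\zeta$
with smooth forms $\chi$, $\zeta$ and $\bp\chi=0$. Then $\bps\chi=\alpha$ and
$-(\varphi^\flat,\chi)=\|\chi\|^2$. For the $(0,2)$-form $\chi$, formula
\eqref{BK} says
\begin{equation}\label{chi}
\|\alpha\|^2=\|\nabla''\chi\|^2+2\|\chi\|^2 .
\end{equation}
Pairing \eqref{key} with $\chi$ and then using \eqref{chi}, we obtain
\begin{align*}
\|\alpha\|^2=(\bp\alpha,\chi)
&=\|\chi\|^2-(\varphi\wedge\alpha,\nabla''\chi)\\
&\le\|\chi\|^2+\tfrac12\|\nabla''\chi\|^2+\tfrac12\|\varphi\wedge\alpha\|^2
=\tfrac12\|\alpha\|^2+\tfrac12\|\varphi\wedge\alpha\|^2 .
\end{align*}
This is \eqref{ineq}. The last assertion follows because $M$ is compact and
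$|\varphi\wedge\alpha|\le|\varphi|\,|\alpha|$ at each point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmK}]
As $\varphi(0)=0$, Theorem \ref{ThmIneq} gives
\begin{equation}\label{divfree}
\diver_f\varphi(t)=0
\end{equation}
for $t$ near $0$. The left hand side is a convergent power series, so
\eqref{divfree} holds on all of $B$. Hence $\varphi(t)^\flat=0$ by \eqref{key}.
The vectors $T_\barj=\pa_\barj-\varphi^i{}_\barj(t)\,\pa_i$ span $T''M_t$, and
\[
\omega(T_\barj,T_\bark)
=\ii\,\bigl(g_{i\barj}\,\varphi^i{}_\bark(t)-g_{i\bark}\,\varphi^i{}_\barj(t)\bigr)
=\ii\,\varphi(t)^\flat(\pa_\barj,\pa_\bark)=0 .
\]
So the closed real form $\omega$ has type $(1,1)$ on $M_t$. The symmetric form
$\omega(\cdot,J_t\cdot)$ is nondegenerate, continuous in $t$, and positive
definite at $t=0$. It is therefore positive definite for all $t\in B$.
\end{proof}

\begin{remark}
Identity \eqref{A} and the formula
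$\frac12\diver_f[\varphi,\varphi]=\varphi^k\wedge\pa_k\alpha$ are known, see the
proof of Theorem 2.2 in \cite{CSYZ} and Lemma 1.1 in \cite{TZZ}. The latter
formula is a version of the Tian-Todorov lemma \cite{Tian}, \cite{Todorov}. What
is added here is to write it as a divergence and to test against the closed part
of $\varphi^\flat$. The nonlinear term is then absorbed by the gradient term of
\eqref{BK}, which an eigenvalue estimate discards.

The counterpart of \eqref{Bstar} in the arXiv version of \cite{TZZ}, Lemma
1.1(3), carries the opposite sign. This leads there to the eigenvalue $-1$ for
$\varphi_I\lrcorner\,\omega$, and so to an induction that does not use
\eqref{BK}. The sign derived above gives the eigenvalue $+1$, in agreement with
\cite{CSYZ}.
\end{remark}

\section{Canonical forms and the Ricci potential}

Fix $t\in B$ and write $\varphi=\varphi(t)$. The operators $\pa$, $\bp$ and the
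function $u$ still refer to $M_0$. Put
\[
e^i=dz^i+\varphi^i,\qquad \sigma=e^1\wedge\dots\wedge e^m,\qquad
dz=dz^1\wedge\dots\wedge dz^m .
\]
A $1$-form $\gamma$ has type $(1,0)$ on $M_t$ exactly when
$\gamma\wedge\sigma=0$. We also have
\begin{equation}\label{vol}
\sigma\wedge\overline\sigma=D\,dz\wedge\overline{dz},\qquad
D=\det\begin{pmatrix}I&\varphi\\ \overline\varphi&I\end{pmatrix}
=\det(I-\varphi\overline\varphi).
\end{equation}
The function $D$ is real, has no zeros for any $t\in B$, and equals $1$ at $t=0$.
So $D>0$.

By \eqref{MC},
\[
de^i=dz^k\wedge\pa_k\varphi^i+\bp\varphi^i=-\pa_k\varphi^i\wedge e^k ,
\]
and hence $d\sigma=-\pa_i\varphi^i\wedge\sigma$. Now
$-\pa_i\varphi^i=u_i\varphi^i$ by \eqref{divfree}, and
$\varphi^i\wedge\sigma=-dz^i\wedge\sigma$. Therefore
\begin{equation}\label{dsigma}
d\sigma=-\pa u\wedge\sigma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmR}]
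Near a given point choose holomorphic coordinates $w^1,\dots,w^m$ of $M_t$ and a
smooth complex valued function $h$ with
$dw^1\wedge\dots\wedge dw^m=\exp(h)\,\sigma$. This form is closed, so
\eqref{dsigma} shows that $\gamma=\pa u-dh$ satisfies $\gamma\wedge\sigma=0$.
Thus $\gamma$ has type $(1,0)$ on $M_t$. The real function $v=u-h-\overline h$
satisfies $dv=\gamma+\overline\gamma$, so that $\pa_tv=\gamma$. By \eqref{u},
\begin{equation}\label{v}
-\ii\,\pa_t\bp_tv=\ii\,d\gamma=\ii\,d\,\pa u=-\ii\,\pa\bp u=\omega .
\end{equation}
Let $g_t$ be the matrix of $\omega$ in the coordinates $w$. Writing $\omega^m$ in
both coordinate systems and using \eqref{vol}, we get
$\det(g_{i\barj})=\exp(h+\overline h)\,D\det g_t$, that is,
\[
\log\det g_t=v-f-\log D .
\]
Apply $-\ii\,\pa_t\bp_t$ to both sides. By \eqref{v} the result is
$\Ric(M_t,\omega)=\omega+\ii\,\pa_t\bp_t(f+\log D)$.
\end{proof}

\begin{remark}
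The conclusions of Theorems \ref{ThmK} and \ref{ThmR} hold for any single
solution $\varphi$ of \eqref{Kura} with $|\varphi|<1$. Indeed,
$\diver_f\varphi=0$ and $\varphi^\flat=0$ by Theorem \ref{ThmIneq} and Lemma
\ref{Lem}. Beyond this, the family was used only for the positivity of
$\omega(\cdot,J_t\cdot)$ and of $D$. For that purpose the path of almost complex
structures defined by $s\varphi$, $0\le s\le1$, serves equally well.
\end{remark}

\begin{remark}
The form $\sigma$ and the computation of $d\sigma$ are standard in the
deformation theory of Calabi-Yau manifolds \cite{Todorov}, \cite{LRY}. Equation
\eqref{dsigma} says that $\sigma\otimes(dz)^{-1}$ is covariantly closed as an
$m$-form with values in $K_{M_0}^{-1}$. Donaldson \cite{Donaldson} describes the
$\omega$-compatible complex structures on a Fano manifold by such forms. The idea
of replacing a power series by an $L^2$ bound, valid for Beltrami differentials
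of norm less than one, occurs in the work of Liu and Zhu \cite{LiuZhu} on a
different problem, the extension of holomorphic forms.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CSYZ} H.-D.~Cao, X.~Sun, S.-T.~Yau and Y.~Zhang : On deformations of
Fano manifolds. Math. Ann. 383 (2022), 809--836. arXiv:2006.01355.

\bibitem{CSZ} H.-D.~Cao, X.~Sun and Y.~Zhang : A Weil-Petersson type metric on
the space of Fano K\"ahler-Ricci solitons. J. Geom. Anal. 32 (2022), Paper
No.~288.

\bibitem{Donaldson} S.~K.~Donaldson : The Ding functional, Berndtsson convexity
and moment maps. Geometry, analysis and probability, 57--67, Progr. Math. 310,
Birkh\"auser, 2017.

\bibitem{Futaki26} A.~Futaki : On coupled K\"ahler-Einstein metrics and weighted
solitons on Fano manifolds. arXiv:2605.08789.

\bibitem{FSZ} A.~Futaki, X.~Sun and Y.~Zhang : Hodge Laplacian and geometry of
Kuranishi family of Fano manifolds. arXiv:2212.04110.

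\bibitem{Kodaira} K.~Kodaira : On a differential-geometric method in the theory
of analytic stacks. Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 1268--1273.

\bibitem{Kuranishi} M.~Kuranishi : New proof for the existence of locally
complete families of complex structures. Proc. Conf. Complex Analysis
(Minneapolis, 1964), 142--154, Springer, 1965.

\bibitem{LRY} K.~Liu, S.~Rao and X.~Yang : Quasi-isometry and deformations of
Calabi-Yau manifolds. Invent. Math. 199 (2015), 423--453.

\bibitem{LiuZhu} K.~Liu and S.~Zhu : Solving equations with Hodge theory.
arXiv:1803.01272.

\bibitem{MK} J.~Morrow and K.~Kodaira : Complex manifolds. Holt, Rinehart and
Winston, 1971.

\bibitem{Sun} X.~Sun : Deformation of canonical metrics I. Asian J. Math. 16
(2012), 141--155.

\bibitem{SunYau} X.~Sun and S.-T.~Yau : Deformation of K\"ahler-Einstein metrics.
Surveys in geometric analysis and relativity, 467--489, Adv. Lect. Math. 20,
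Int. Press, 2011.

\bibitem{Tian} G.~Tian : Smoothness of the universal deformation space of compact
Calabi-Yau manifolds and its Petersson-Weil metric. Mathematical aspects of
string theory, 629--646, World Scientific, 1987.

\bibitem{TZZ} G.~Tian, L.~Zhang and X.~Zhu : K\"ahler-Ricci flow for deformed
complex structures. Trans. Amer. Math. Soc. 376 (2023), 1999--2046.
arXiv:2107.12680.

\bibitem{Todorov} A.~N.~Todorov : The Weil-Petersson geometry of the moduli space
of $SU(n\ge3)$ (Calabi-Yau) manifolds I. Comm. Math. Phys. 126 (1989), 325--346.

\bibitem{Zhang} Y.~Zhang : Geometric quantization of classical metrics on the
moduli space of canonical metrics. Ph.D. thesis, Lehigh University, 2014.

\end{thebibliography}
\end{document}
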